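# Sharp dimension thresholds for Wilks' theorem in generalized empirical likelihood with dependent data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Chen and Chen proved Wilks' theorem for blockwise generalized empirical likelihood (GEL) with strongly mixing data and at most $r=o(n^{2/15})$ moment restrictions. Under their moment and mixing assumptions we prove it for $r=o(n^{1/2})$, with sharp conditions on the block length. For independent data with $q$ moments we find the exact threshold $r=o(n^{\min(2/3,\,1-2/q)})$. We also enlarge the ranges of efficient asymptotic normality and of the over-identification test.

## 1. Setting and results

For each $n$, let $(X_t)$ be strictly stationary with strong mixing coefficients $\alpha(k)$. Let $g_t(\theta)=g(X_t,\theta)\in\mathbb R^r$ for $\theta\in\Theta\subset\mathbb R^p$, where $p\le r$ and $r\to\infty$. Assume that $g_t=g_t(\theta_0)$ has mean zero, and put $V_k=\operatorname{Var}(k^{-1/2}\sum_{t\le k}g_t)$.

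We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, $\|\cdot\|$ for the operator norm, $\|\cdot\|_{\rm tr}$ for the trace norm, and $\|\xi\|_a=(E|\xi|^a)^{1/a}$. Constants $C$ do not depend on $n$.

Take blocks of length $M=cL$ that start $L$ apart, where $c$ is a fixed positive integer. There are $N=\lfloor (n-M)/L\rfloor+1$ blocks. Let $\phi_i(\theta)$ be the average of $g_t(\theta)$ over block $i$.

Let $\rho$ be concave on an open interval containing $0$ and $C^4$ near $0$, normalized by $\rho(0)=0$, $\rho'(0)=1$, $\rho''(0)=-1$. This covers empirical likelihood (EL, $\rho(v)=\log(1+v)$), exponential tilting and continuous updating. Define
$$
w(\theta)=\frac2c\sup_\lambda\sum_{i=1}^N\rho(\lambda'\phi_i(\theta)),\qquad \hat\theta=\arg\min_{\theta\in\Theta} w(\theta).
$$
For $c=1$ this is the statistic of Chang, Chen and Chen [1]. The factor $1/c$ for overlapping blocks, due to Kitamura [2], is omitted in [1]; Theorem 1 shows that it is needed. Wilks' theorem is the statement
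$$
\frac{w(\theta_0)-r}{\sqrt{2r}}\Rightarrow N(0,1).\tag{W}
$$

The following condition is implied by the assumptions of [1, Theorem 3].

**(C1)** For some $\gamma>2$ and $\eta>8$: $\ \max_jE|g_{tj}|^{2\gamma}\le C$, $\ \alpha(k)^{1-2/\gamma}\le Ck^{-\eta}$, and $\lambda_{\min}(V_n)\ge1/C$.

### Previous results

For dependent data, the best result I know is [1, Theorem 3]. Among other conditions it requires $r^{3/2}=o(M)$ and $r^3M^3=o(n)$, so it allows at most $r=o(n^{2/15})$.

For independent data, Hjort, McKeague and Van Keilegom [3] proved (W) for EL with bounded coordinates and $r=o(n^{1/3})$. Peng and Schick [4] obtained $o(n^{1/4})$ with four moments and $o(n^{1/6})$ with three. Chen, Peng and Qin [5] reached $o(n^{1/2})$ under an additional structural model.

The threshold $n^{2/3}$ is known for several parametric likelihood ratios [6, 7, 8]. Higher dimensions have been treated by penalizing or otherwise changing the EL statistic [9, 10, 11].

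### New results

**Theorem 1 (dependent data).**

(a) Under (C1), (W) holds if
$$
r=o(M^2)\quad\text{and}\quad r^3M^2=o(n^2).\tag{1}
$$
In particular, $M\asymp n^{1/4}$ works for every $r=o(n^{1/2})$, whatever the values of $\gamma$ and $\eta$.

(b) Consider EL with $c=1$, and suppose $r\log N=o(N)$. If (1) fails, then (W) fails for some Gaussian process satisfying (C1).

Since (1) forces $r=o(n^{1/2})$, this range is exact among block lengths with $r\log N=o(N)$.

**Theorem 2 (independent data).** Let the data be i.i.d., let $M=1$, and let $V_1$ be nonsingular. Put $y=(nV_1)^{-1/2}g_1$. Then (W) holds if
$$
nE\min(|y|^2,|y|^6)\to0.
$$
In particular, suppose $\max_jE|g_{1j}|^q\le C$ for some $q>2$ and $\lambda_{\min}(V_1)\ge1/C$. Then (W) holds if
$$
r=o\big(n^{\min(2/3,\,1-2/q)}\big).\tag{2}
$$
If (2) fails, then (W) fails for EL for some distributions satisfying these assumptions.

For the estimator we use the regularity conditions of [1]:

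**(C2)**
- $\inf_{|\theta-\theta_0|\ge\varepsilon}|Eg_t(\theta)|\ge\Delta_1\Delta_2(\varepsilon)>0$ for all $\varepsilon>0$, where $\liminf_n\Delta_1>0$. Also $\sup_\theta|n^{-1}\sum_t g_t(\theta)-Eg_t(\theta)|=o_p(\Delta_1)$.
- $E\sup_\theta|g_t(\theta)|^\gamma\le Cr^{\gamma/2}$, and $\sup_\theta\|n^{-1}\sum_t g_t(\theta)g_t(\theta)'\|\le C$ with probability tending to one.
- On a fixed ball around $\theta_0$ contained in $\Theta$, $g$ is $C^2$ in $\theta$. There, every first and second partial derivative of every coordinate has an envelope with second moment at most $C$, and the singular values of $E\nabla g_t(\theta)$ lie in $[1/C,C]$.
- The eigenvalues of $V_M$ and $V_n$ lie in $[1/C,C]$.

**Theorem 3 (estimation and testing).** Assume (C1) and (C2), and that the entries of $\nabla g_t(\theta_0)$ have bounded fourth moments. Assume either that $r^4=o(M^\eta)$, or that the data are independent and $M=1$. Suppose
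$$
r^2M^{2-2/\gamma}n^{2/\gamma-1}\to0,\qquad r^2(M^3+pM^2+p^3)/n\to0.\tag{3}
$$
Let $G=E\nabla g_t(\theta_0)$. Then for all deterministic unit vectors $a_n$,
$$
\sqrt n\,a_n'(G'V_n^{-1}G)^{1/2}(\hat\theta-\theta_0)\Rightarrow N(0,1).
$$
If also $p=o(\sqrt r)$ and, in the first case, $r=o(M^2)$, then
$$
\frac{w(\hat\theta)-(r-p)}{\sqrt{2(r-p)}}\Rightarrow N(0,1).
$$

The growth conditions (3) are implied by those of [1, Theorem 2]. For fixed $p$, the ranges of $r$ compare as follows.

| Result | Range in [1] | Range here |
|---|---|---|
| Efficient normality, independent data | $o(n^{1/3-2/(3\gamma)})$ | $o(n^{1/2-1/\gamma})$ |
| Efficient normality, geometric mixing | at most $o(n^{1/6})$ | $O(n^\beta)$ for any $\beta<1/2-1/\gamma$ |
| Over-identification test, dependent data, $\gamma\ge12$ | at most $o(n^{2/15})$ | $o(n^{2/7})$ |

Theorem 3 drops the directional moment condition of [1, Theorem 2], but adds the fourth-moment condition on derivatives. It does not cover very short blocks for dependent data, and I do not claim that it is sharp.

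The usual proofs bound $\max_i|\lambda'\phi_i|$ by $|\lambda|\max_i|\phi_i|$, which requires $r^2=o(N)$. For Theorems 1 and 2 we instead trap $w$ between an explicit multiplier and explicit dual weights. The errors are polynomials in the data, and one diagram estimate controls them all.

## 2. Reduction to an array

We use two standard tools.

**Covariance inequality** (Dehling and Philipp [12]). Let $U,V$ take values in Hilbert spaces and generate σ-fields with mixing coefficient $\alpha$. If $\beta$ is a bilinear form of norm at most one and $1/a+1/b<1$, then
$$
|E\beta(U,V)-\beta(EU,EV)|\le C\alpha^{1-1/a-1/b}\|U\|_a\|V\|_b,\tag{4}
$$
where $C$ is universal.

**Largest-gap argument** (cf. [13]). Split the arguments of a joint cumulant at the largest gap between their ordered time indices. The cumulant would vanish if the two groups were independent. Expand it in moments and factor the moments that straddle the gap, one at a time. This writes the cumulant as a sum of boundedly many terms, each a covariance across the gap times moments of the other arguments. Among $k$-tuples from $\{1,\dots,N\}$, at most $CN\ell^{k-2}$ have largest gap $\ell\ge1$.

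Now let $y_i\in\mathbb R^r$ be a fixed function of the $i$th term of a stationary sequence with mixing coefficients $\alpha_*(k)$. Assume $Ey_1=0$ and $NEy_1y_1'=I_r$. For a fixed integer $m\ge0$, consider three conditions.

**(Y1)** $\epsilon:=NE\min(|y_1|^2,|y_1|^6)\to0$.

**(Y2)** Either $\alpha_*(m+1)=0$, or for some fixed $q>2$,
$$
\alpha_*(m+1)=o(r^{-4}),\qquad N\|y_1\|_q^2\sum_{k>m}k^7\alpha_*(k)^{1-2/q}=o(r^{-2}).
$$

**(Y3)** $\big\|N\sum_{|k|\le m}Ey_0y_k'-cI_r\big\|_{\rm tr}=o(\sqrt r)$.

We truncate using (Y1). The matrix $B=NE[y_1y_1'1(|y_1|>1)]$ has trace at most $\epsilon$. Put
$$
W=(I_r-B)^{-1/2},\qquad x_i=Wy_i1(|y_i|\le1).
$$
For large $n$,
$$
|x_i|\le2,\qquad NEx_1x_1'=I_r,\qquad NE|x_1-y_1|^2\le C\epsilon,\qquad |NEx_1|\le2\epsilon.\tag{5}
$$
With probability at least $1-\epsilon$ we have $x_i=Wy_i$ for all $i\le N$. On that event the $x_i$ and the $y_i$ give the same GEL statistic.

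Put $\mu_d=NE|x_1|^d$ and $D=1+\mu_4$. Then $\mu_{d+1}\le2\mu_d$, $\mu_2=r$ and $\mu_6=o(1)$. Hölder's inequality gives $\mu_4^2\le r\mu_6$ and $r^3\le N^2\mu_6$. Hence
$$
D=o(\sqrt r),\qquad r=o(N^{2/3}).
$$

For $I\subset\{1,\dots,N\}$ define
$$
s_I=\sum_{i\in I}(x_i-Ex_i),\qquad A_I=\sum_{i\in I}(x_ix_i'-I_r/N).
$$
Write $s$ and $A$ for the full sums, and put $a_i=x_i's$.

**Proposition 4.** Under (Y1) and (Y2),
$$
2\sup_\lambda\sum_i\rho(\lambda'x_i)=|s|^2+O_p(D).\tag{6}
$$
If (Y3) also holds, then
$$
(|s|^2/c-r)/\sqrt{2r}\Rightarrow N(0,1).\tag{7}
$$

Sections 3–5 prove this proposition.

## 3. Moment bounds

Call index sets *separated* if their distance exceeds $m$.

**Lemma 5.** Under (Y1) and (Y2), the following hold uniformly in the index sets.

(a) $E\operatorname{tr}A^4=o(1)$ and $E\operatorname{tr}A^2\le C\mu_4+o(r^{-2})$.

(b) $E\sum_ia_i^k\le C\mu_k+o(1)$ for $k=4,6$.

(c) $E(s'As)^2+E(\sum_ia_i^3)^2\le CD^2$.

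(d) $E|A_Is_J|^2\le C\mu_4+o(1)$.

(e) If $I,J,K$ are pairwise separated, then
$$
E|A_KA_Is_J|^2+E\sum_{k\in K}(x_k'A_Is_J)^4=o(1).
$$

(f) $\|\operatorname{Cov}(s_I)\|\le C|I|/N+o(r^{-2})$. If $I,J$ are separated, then $|\operatorname{Cov}(s_I,s_J)|=o(r^{-2})$.

(g) For $k=2,4$, the moment $E\prod_{j\le k}s_{I_j}'s_{J_j}$ differs by $O(Dr^{k-2})$ from its value for centred Gaussian vectors with the same joint covariance. In particular, $\|s_I\|_8\le C\sqrt r$.

**Proof.**

*Diagrams.* Each quantity is described by a loopless multigraph with at most nine vertices. A vertex $v$ of degree $d_v$ carries the tensor $\sum_{i\in I_v}x_i^{\otimes d_v}$, possibly centred. Leaves are always centred. The tensor has one leg for each incident edge, and legs are contracted along edges. For example, $\operatorname{tr}A^4$ is a 4-cycle, and $\sum_i a_i^k$ is a star with $k$ leaves and an uncentred centre.

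By the moment–cumulant formula, the expectation is a sum over partitions of the vertices into *cells*, with no centred vertex alone in its cell. Each cell carries the joint cumulant tensor of its vertices. The *degree* of a cell is the sum of the degrees of its vertices, so it is at least 2. Call a cell *heavy* if its degree is at least 3.

The tensor of a cell is a sum over index tuples. Split it into a *near* part, where all successive gaps are at most $m$, and the remaining *far* part. Expand multilinearly. Call a resulting term near if all its factors are near, and far otherwise.

*Near terms.* A cell has $O(N)$ near tuples. A product of moments is a single moment of independent copies. So the near part of a cell of degree $d$ is a linear combination, with bounded sum of absolute coefficients, of tensors
$$
\mathsf T=NE[z_1\otimes\cdots\otimes z_d],
$$
where each $z_l$ has the law of $x_1$.

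For $d=2$, Cauchy–Schwarz and (5) give $\|\mathsf T\|\le1$. For any random tensor $Z$, they also give Bessel's inequality
$$
|NE[z_l\otimes Z]|^2\le NE|Z|^2.
$$
Contract some pairs of legs of $\mathsf T$ through matrices of operator norm at most one. By Hölder's and Bessel's inequalities, the result has norm at most
$$
\mu_d\ \text{ if no leg remains},\qquad \mu_{2d-2}^{1/2}\ \text{ if a leg remains}.\tag{8}
$$

Consider a connected component of the graph obtained by collapsing each cell. Absorb its cells of degree 2 into the edges, as matrices of norm at most one. A contraction of distinct tensors is bounded by the product of their Euclidean norms. Up to a constant, the component therefore contributes at most
$$
\begin{cases}
r&\text{if it has no heavy cell},\\
\mu_d&\text{if it has one heavy cell, of (necessarily even) degree } d,\\
\prod_j\mu_{2d_j-2}^{1/2}&\text{if it has several heavy cells, of degrees } d_j.
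\end{cases}\tag{9}
$$

*Far terms.* We claim that the far part of a cell has norm $o(r^{-2})$ after its internal edges are contracted.

Pair it with a unit tensor and apply the largest-gap argument. In each covariance, first contract the edges internal to either argument. Since $|x_i|\le2$, the two arguments then have norms at most $C|x_i|$ and $C|x_j|$ for some $i,j$. The remaining contractions define a bilinear form of bounded norm. By (4), a tuple with largest gap $\ell$ contributes at most $C\alpha_*(\ell)^{1-2/q}\|y_1\|_q^2$. There are at most $CN\ell^7$ such tuples, so (Y2) proves the claim. If $\alpha_*(m+1)=0$, the far part vanishes.

By (8), the near part of a cell has norm at most $C\sqrt r$ after internal contraction. The one exception is a cell consisting of an isolated edge, where the bound is $Cr$. The graphs in (a)–(e) have no isolated edge, and their partitions have at most five cells. Their far terms thus total $o(r^{-2})(\sqrt r)^4=o(1)$.

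*The individual bounds.*

(a) For $\operatorname{tr}A^4$ the cell degrees are $(8)$ or $(4,4)$, and (9) gives $C\mu_6$. For $\operatorname{tr}A^2$ there is a single cell, of degree 4.

(b) In a near term, fix the vectors $z_l$ representing the cell of the centre. Every other cell consists of at least two leaves, and all its legs are contracted against fixed vectors $u_l$. Cauchy–Schwarz on two factors bounds its contribution by $C\prod_l|u_l|$. The cell of the centre has degree at least $k$, so the term is at most $C\mu_k$.

(c) The graphs are two copies of a path with two edges, and two copies of a star with three leaves. After collapsing, every component contains a heavy cell. If there are two components, each has total degree at most 6, hence at most two heavy cells, and contributes at most $CD$. If there is one component, it has at most four heavy cells and contributes at most $CD^2$.

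(d) The graph is a path of total degree 6. There are one or two heavy cells, so (9) gives $C\mu_4$.

(e) A near cell cannot mix vertices attached to different sets among $I,J,K$. Both graphs are connected. Every near term therefore has at least two heavy cells, and all its heavy cells have degree at least 4. So (9) gives $C\mu_6$.

(f) The covariance of $s_I$ has $O(|I|)$ near pairs, each of operator norm $O(1/N)$. A cross-covariance between separated sets has only a far part.

(g) The graph consists of $k$ disjoint edges. Partitions into pairs give exactly the Gaussian moment. Every other partition has a heavy cell. A component with a heavy cell uses at least two edges and has at most two heavy cells, so its near contribution is at most $CD$. The near terms are thus $O(Dr^{k-2})$. The far terms are $o(r^{-2})r^{k-1}$. ∎

## 4. Proof of the quadratic approximation (6)

Put $\nu=NEx_1$ and $\widehat\Sigma=\sum_i x_ix_i'=I_r+A$. Lemma 5 gives $\|A\|=o_p(1)$ and $\max_i|a_i|=o_p(1)$. Since $\sum_i a_i=|s|^2+\nu's$ and $\sum_i a_i^2=|s|^2+s'As$, it also gives
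$$
\sum_i a_i=|s|^2+o_p(1),\qquad \sum_i a_i^2=|s|^2+O_p(D),\qquad \Big|\sum_i a_i^3\Big|+\sum_i a_i^4=O_p(D).\tag{10}
$$

**Lower bound.** The choice $\lambda=s$ is admissible with probability tending to one. Taylor's formula and (10) give $2\sum_i\rho(a_i)=|s|^2+O_p(D)$.

**Dual weights.** Call a random vector *absorbable* if, with probability tending to one, it equals $\sum_i\delta_ix_i$ with
$$
\max_i|\delta_i|=o_p(1),\qquad\sum_i\delta_i^2=O_p(D).\tag{11}
$$
Sums and differences of absorbable vectors are absorbable. Every $R$ with $|R|=o_p(1)$ is absorbable: take $\delta_i=x_i'\widehat\Sigma^{-1}R$.

We show that $\sum_i(1-a_i)x_i=\nu-As$ is absorbable. As $|\nu|\to0$, it suffices to treat
$$
As=\sum_{i,j}(x_ix_i'-I_r/N)(x_j-Ex_j).
$$

*Pairs with $|i-j|\le m$.* These contribute $\sum_ih_ix_i$, where
$$
h_i=\sum_{j:|j-i|\le m}x_i'(x_j-Ex_j),
$$
plus a vector of expected norm $O(\sqrt{r/N})$. Since $E\sum_i h_i^2\le C\mu_4$ and $E\sum_i|h_i|^3\le C\mu_6$, this contribution is absorbable.

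*Pairs with $|i-j|>m$.* We adapt the standard decoupling by random selectors [14, Section 6.1]. For independent fair bits $(\omega_t)_{t\in\mathbb Z}$, define the following subsets of $\{1,\dots,N\}$:
$$
I=\{i:\omega_i=1\},\qquad J=\{j:\omega_t=0\text{ whenever }|t-j|\le m\}.
$$
They are separated, and $P(i\in I,j\in J)=2^{-2m-2}1(|i-j|>m)$. The contribution of these pairs is therefore $2^{2m+2}E_\omega[A_Is_J]$.

Cut $\{1,\dots,N\}$ into three nearly equal intervals, and split $A_Is_J$ into nine terms accordingly. Each term leaves one interval unused. Removing $m$ indices from each end of that interval gives a set of size at least $N/4$.

The contribution thus has the form $\sum_l\beta_lR_l$ with $R_l=A_{I_l}s_{J_l}$. Here the $\beta_l\ge0$ are deterministic and $\sum_l\beta_l\le C$. For each $l$ there is a set $K_l$ with $|K_l|\ge N/4$ such that $I_l,J_l,K_l$ are pairwise separated. By the definition of $A_{K_l}$,
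$$
R_l=\frac N{|K_l|}\sum_{k\in K_l}(x_k'R_l)x_k-\frac N{|K_l|}A_{K_l}R_l.
$$
Multiply by $\beta_l$ and sum over $l$. By Lemma 5(e) and Minkowski's inequality, the second terms sum to a vector of norm $o_p(1)$. For the same reason, the first terms sum to $\sum_k\delta_kx_k$ with $E\sum_k\delta_k^4=o(1)$. By Lemma 5(d),
$$
\Big(\sum_k\delta_k^2\Big)^{1/2}\le4\|\widehat\Sigma\|^{1/2}\sum_l\beta_l|R_l|=O_p(\sqrt D).
$$
So this contribution is absorbable too.

**Upper bound.** We have found $v_i=a_i+\delta_i$, with $\delta_i$ as in (11), such that $\sum_i(1-v_i)x_i=0$. For every admissible $\lambda$,
$$
\sum_i\rho(\lambda'x_i)=\sum_i\{\rho(\lambda'x_i)-(1-v_i)\lambda'x_i\}\le\sum_i\rho^*(v_i),
$$
where $\rho^*(v)=\sup_u\{\rho(u)-(1-v)u\}$. For small $v$, concavity shows that the supremum is attained at $u=v+O(v^2)$. Hence
$$
\rho^*(v)=v^2/2+\rho'''(0)v^3/6+O(v^4).
$$

Taking the inner product of the constraint with $s$ gives $\sum a_i\delta_i=\sum a_i-\sum a_i^2$. Therefore
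$$
\sum v_i^2=2\sum a_i-\sum a_i^2+\sum\delta_i^2=|s|^2+O_p(D).
$$
When $|\delta_i|\le1$ we also have $|v_i^3-a_i^3|+v_i^4\le C(a_i^4+\delta_i^2)$. With (10) and (11), this gives $2\sum_i\rho^*(v_i)=|s|^2+O_p(D)$, which proves (6). ∎

## 5. Proof of the limit theorem (7)

Fix an integer $T$. We let $n\to\infty$ first and $T\to\infty$ afterwards. Constants $C$ do not depend on $T$.

Choose $T$ successive intervals $I_k$ of length $\lfloor N/T\rfloor-m$, with $m$ indices omitted between neighbours. Put $u_k=s_{I_k}$ and $U_k=u_1+\dots+u_k$. Boundedly many indices are omitted, so $|s-U_T|=O_p(\sqrt{r/N})$ and
$$
|s|^2=|U_T|^2+o_p(\sqrt r).
$$

By (5) and Cauchy–Schwarz, $N\{\operatorname{Cov}(x_0,x_k)-Ey_0y_k'\}$ has trace norm $O(\sqrt{r\epsilon})$ and operator norm $O(\sqrt\epsilon)$. The far part of a covariance has trace norm $\sqrt r\,o(r^{-2})$. End effects have trace norm $O(r/N)$. So (Y3) gives
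$$
\|\operatorname{Cov}(u_k)-(c/T)I_r\|_{\rm tr}=o(\sqrt r).\tag{12}
$$

By (12) and Lemma 5(f),(g), the sum $\sum_k|u_k|^2$ has mean $cr+o(\sqrt r)$ and variance at most $Cr/T+o(r)$. Likewise $|U_k|^2/r\to ck/T$ in $L^2$. Since $|U_T|^2=\sum_k|u_k|^2+2\sum_k u_k'U_{k-1}$, it remains to treat $\sum_kZ_k$, where
$$
Z_k=\frac{2u_k'U_{k-1}}{c\sqrt{2r}}.
$$
Lemma 5(f),(g) also give $EZ_k^4\le CT^{-2}+o(1)$.

Let $\psi$ be any function of $u_1,\dots,u_{k-1}$ with $|\psi|\le1$. Apply (4) with $a=b=4$ to the pairs $(\psi U_{k-1},u_k)$ and $(\psi U_{k-1}^{\otimes2},u_k^{\otimes2})$. Since $\alpha_*(m+1)^{1/2}=o(r^{-2})$ and $\|s_I\|_8\le C\sqrt r$, we obtain $E\psi Z_k=o(1)$ and
$$
E\psi Z_k^2=\frac2{c^2r}E[\psi\, U_{k-1}'\operatorname{Cov}(u_k)U_{k-1}]+o(1)=\frac{2(k-1)}{T^2}E\psi+o(1).
$$
The last step uses (12) and the bound $E|U'QU|\le\|\operatorname{Cov}U\|\,\|Q\|_{\rm tr}$ for centred $U$.

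Put $\varphi_k=E\exp(\mathrm it\sum_{j\le k}Z_j)$. For fixed $t$, Taylor's formula now gives
$$
\varphi_k=\varphi_{k-1}\{1-t^2(k-1)/T^2\}+O(T^{-3/2})+o(1).
$$
Thus $\limsup_n|\varphi_T-e^{-t^2/2}|=O(T^{-1/2})$. Letting $T\to\infty$ proves (7). ∎

## 6. Proofs of Theorems 1 and 2

Put $\Omega_k=Eg_0g_k'$. The trace norm of $\Omega_k$ is the maximum of $Eg_0'Og_k$ over orthogonal matrices $O$. Under (C1), inequality (4) therefore gives
$$
\|\Omega_k\|_{\rm tr}\le Cr(1+|k|)^{-\eta}.\tag{13}
$$

**Lemma 6.** Assume (C1), $r^4=o(M^\eta)$, $r^2=o(n)$ and $r^3M^2=o(n^2)$. Then $\lambda_{\min}(V_M)\ge1/C$, and
$$
y_i=(M/N)^{1/2}V_M^{-1/2}\phi_i(\theta_0)
$$
satisfies (Y1) and (Y2) with $m=2c$. Moreover $\mu_4\le Cr^2M/n$. In both the operator norm and the trace norm,
$$
\|V_M-V_n\|+\Big\|N\sum_{|k|\le m}Ey_0y_k'-cI_r\Big\|\le\frac CM\sum_k|k|\,\|\Omega_k\|.\tag{14}
$$

**Proof.** *Eigenvalues.* Split $\{1,\dots,n\}$ into disjoint blocks of length $M$ and a shorter remainder. Bound covariances of adjacent full blocks by Cauchy–Schwarz. Bound the other covariances and the variance of the remainder by (13). For every unit vector $u$,
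$$
u'V_nu\le6u'V_Mu+CrM^{1-\eta}+CrM/n.
$$
The last two terms tend to zero.

*Proof of (14).* For intervals $P,P'$, shifting $P$ by $k$ changes $|P\cap P'|$ by at most $|k|$. Hence $\operatorname{Cov}(\sum_Pg_t,\sum_{P'}g_t)$ differs from $|P\cap P'|\sum_k\Omega_k$ by at most $\sum_k|k|\|\Omega_k\|$, in either norm. Blocks $k$ apart share a fraction $(1-|k|/c)_+$ of their indices, and these fractions sum to $c$. This proves (14).

*Condition (Y2).* For $k>2c$ we have $\alpha_*(k)^{1-2/\gamma}\le C(kM)^{-\eta}$. With $q=2\gamma$, Minkowski's inequality gives $N\|y_1\|_q^2\le CMr$. Since $\eta>8$, the sum in (Y2) is $O(rM^{1-\eta})=o(r^{-2})$. Also $\alpha_*(m+1)\le CM^{-\eta}=o(r^{-4})$.

*Condition (Y1).* Let $S=\sum_{t\le M}g_t$. Then $|y_1|\le C|S|/\sqrt n$. Split each coordinate of each $g_t$ according to whether its absolute value is at most $b=n^{1/4}$, and centre both parts. This gives $S=S^{\le}+S^{>}$.

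The upper parts have $L^\gamma$ norm at most $C/b$. So (4) gives $E|S^>|^2\le CrM/b^2$.

Apply the largest-gap argument to a coordinate of $S^{\le}$. In each covariance keep at most four factors, at least one on each side, and bound the others by $2b$. For $2\le k\le6$, the $k$th cumulant has absolute value at most
$$
CMb^{(k-4)_+}\Big(1+\sum_{\ell\ge1}\ell^{k-2}\alpha(\ell)^{1-2/\gamma}\Big)\le CMb^{(k-4)_+}.
$$
Hence $E|S^{\le}|^6\le Cr^3(M^3+Mb^2)$. Using $\min(|u+v|^2,|u+v|^6)\le64|u|^6+4|v|^2$, we get
$$
\epsilon\le C\big(r^3M^2n^{-2}+r^3n^{-3/2}+rn^{-1/2}\big)\to0.
$$

For $k\le4$ the cumulant bound needs no truncation. Thus $E|S|^4\le Cr^2M^2$, and $\mu_4\le Cr^2M/n$. ∎

**Proof of Theorem 1(a).** Condition (1) implies the hypotheses of Lemma 6. By (13), the trace-norm bound in (14) is $O(r/M)=o(\sqrt r)$, so (Y3) holds. Proposition 4 gives (W). ∎

**Proof of Theorem 1(b).** After passing to a subsequence, one of two cases holds for some $\delta>0$.

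*Case 1: $r^3\ge\delta N^2$.* Take $g_t$ i.i.d. $N(0,I_r)$. Let $v$ be the projection of $\mathbf 1\in\mathbb R^N$ onto the column space of the matrix with rows $\phi_i(\theta_0)'$. This space is uniformly distributed, so
$$
v=\tau\mathbf 1+\sqrt{\tau(1-\tau)}\,z.
$$
Here $\tau\sim\mathrm{Beta}(r/2,(N-r)/2)$, and $z$ is uniform on the sphere of radius $\sqrt N$ in $\mathbf 1^\perp$.

The vector $z$ is distributed as a standardized Gaussian sample. Hence $\sum z_i^3=O_p(\sqrt N)$, $\sum z_i^4=(3+o_p(1))N$ and $\max|z_i|=O_p(\sqrt{\log N})$. It follows that $\max|v_i|=o_p(1)$, and that $\sum v_i^3$ and $\sum v_i^4$ both equal $(3+o_p(1))r^2/N$. Also $\sum v_i=\sum v_i^2=N\tau$. Therefore
$$
w(\theta_0)\ge2\sum_i\log(1+v_i)=N\tau+\big(\tfrac12+o_p(1)\big)\frac{r^2}N.
$$
Now $(N\tau-r)/\sqrt{2r}\Rightarrow N(0,1)$, while $r^2/N\ge\sqrt{\delta r}$. So (W) fails.

*Case 2: $r^3=o(N^2)$ and $r\ge\delta M^2$.* Take $g_t=\xi_t+\xi_{t-1}$ with $\xi_t$ i.i.d. $N(0,I_r)$. Then $V_k=(4-2/k)I_r$. The normalized blocks $y_i\sim N(0,I_r/N)$ are 1-dependent and satisfy (Y1) and (Y2).

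By (5), $E|s-\sum_i y_i|^2\le C\epsilon$. So (6) gives $w(\theta_0)=|\sum_i y_i|^2+o_p(\sqrt r)$. The leading term has law $\sigma^2\chi_r^2$, where
$$
\sigma^2=\frac{4-2/(NM)}{4-2/M}\ge1+\frac1{4M}.
$$
As $(\sigma^2-1)r\ge\sqrt{\delta r}/4$, (W) fails. ∎

**Proof of Theorem 2.** Conditions (Y2) and (Y3) are trivial with $m=0$ and $c=1$, so Proposition 4 gives the first assertion. With $q'=\min(q,6)$ we have $\epsilon\le nE|y|^{q'}\le Cn(r/n)^{q'/2}$, which tends to zero under (2).

Suppose (2) fails. Along a subsequence, either $r\ge\delta n^{1-2/q}$ or $\delta n^{2/3}\le r\le n^{1-2/q}$. Case 1 above handles the second possibility.

For the first, let $z_1=\pm\sqrt n$ with probability $1/(2n)$ each, and $z_1=0$ otherwise. Let $z_2,\dots,z_r$ be independent standard normals, independent of $z_1$. Take $g=Oz$, where $O$ is orthogonal with first column $r^{-1/2}\mathbf 1$. Then $V_1=I_r$ and
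$$
E|g_j|^q\le C(1+r^{-q/2}n^{q/2-1})\le C.
$$
With probability tending to $1/e$, exactly one observation has $z_1\ne0$. On that event the EL statistic is infinite. ∎

## 7. Proof of Theorem 3

We use one result from [1]. By its Theorem 1, conditions (C1), (C2) and (3) imply that $|\hat\theta-\theta_0|=O_p(\sqrt{r/n})$, and that the maximizing multiplier at $\hat\theta$ has norm $O_p(M\sqrt{r/n})$.

The conclusions of Lemma 6 hold here. For independent data with $M=1$ they are immediate, with $m=0$. By (3) and the inequality $2p^2M\le pM^2+p^3$, we have $r^2p^2M/n\to0$. Hence $\mu_4=o(p^{-2})$, and Lemma 5 gives
$$
\|A\|=o_p(1/p),\qquad |As|=o_p(1),\qquad\sum_i a_i^4=o_p(1).\tag{15}
$$

### Rescaling

Define
$$
x_i(h)=W(M/N)^{1/2}V_M^{-1/2}\phi_i(\theta_0+h/\sqrt n),\qquad F_i(h)=\partial x_i(h)/\partial h',
$$
$$
\Gamma=\sum_iEF_i(0)=(NM/n)^{1/2}WV_M^{-1/2}G.
$$
The singular values of $\Gamma$ are bounded away from zero and infinity. We work on the event that $x_i(0)=x_i$ for all $i$.

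Let $\hat h=\sqrt n(\hat\theta-\theta_0)$, and let $\hat\lambda$ be the multiplier in these coordinates. Put
$$
z=\hat\lambda-s,\qquad H=|z|+|\hat h|,\qquad b_i=\hat\lambda'x_i(\hat h).
$$
The quoted result says that $H=O_p(\sqrt r)$. The envelope condition in (C2) and the first part of (3) give
$$
\max_i\sup_h|x_i(h)|=O_p\big(\sqrt{rM/N}\,N^{1/\gamma}\big)=o_p(r^{-1/2}).\tag{16}
$$
In particular, $\max_i|b_i|=o_p(1)$.

### Derivatives

Let $\chi^2=rp(M+p)/n$, so that $\sqrt r\,\chi=o(p^{-1/2})$. With $\theta_0+h/\sqrt n$ restricted to the ball in (C2), we claim that
$$
\begin{gathered}
\sum_i\sup_h|F_i(h)|^2=O_p(\chi^2),\qquad \sum_i\sup_{h\neq0}\frac{|F_i(h)-F_i(0)|}{|h|}=O_p(\chi),\\
\Big|\sum_iF_i(0)-\Gamma\Big|=O_p(\chi),\qquad\sum_i|F_i(0)'s|^2=O_p(\chi^2).
\end{gathered}\tag{17}
$$
The first two bounds follow from the derivative envelopes and Markov's inequality. The third follows by summing covariances with (4).

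For the fourth, write $s=s_-+s_0+s_+$, according to whether the index is below $i-m$, within $m$ of $i$, or above $i+m$. We have $|s_0|\le C$. With $F=F_i(0)$, inequality (4) and Lemma 5 give
$$
E|F's_\pm|^2\le\|\operatorname{Cov}s_\pm\|\,E|F|^2+C\alpha_*(m+1)^{1/4}\|F\|_4^2\|s_\pm\|_8^2\le C\|F\|_4^2\le\frac{CrpM}{Nn}.
$$
Summing over $i$ completes the proof of (17).

### First-order conditions

Write $\mathcal E$ for any term of norm $o_p(1)(1+H/\sqrt p)$. Put $e_i=x_i(\hat h)-x_i$ and $\widetilde\Sigma=\sum_ix_i(\hat h)x_i(\hat h)'$. By (17),
$$
\Big(\sum_i|e_i|^2\Big)^{1/2}+\|\widetilde\Sigma-I_r-A\|=O_p(\chi)|\hat h|=o_p(1).
$$
Together with (15), (17) and $H=O_p(\sqrt r)$, this yields
$$
\sum_ix_i(\hat h)=s+\Gamma\hat h+\mathcal E,\qquad\widetilde\Sigma\hat\lambda=\hat\lambda+\mathcal E.\tag{18}
$$

Now $b_i=a_i+z'x_i+\hat\lambda'e_i$. By (16), $\max_i|z'x_i|$ and $\max_i|\hat\lambda'e_i|$ are $o_p(1)$. Hence
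$$
\Big(\sum_i b_i^4\Big)^{1/2}\le\mathcal E+C\zeta,\qquad
\zeta:=\Big(\sum_i(z'x_i)^4\Big)^{1/2}\le\min\{o_p(1)H,\ o_p(1/p)H^2\}.\tag{19}
$$
The second bound on $\zeta$ uses $\sum_i|x_i|^4=O_p(\mu_4)$.

With probability tending to one, both optimizers are interior and the Hessian in $\lambda$ is nonsingular. Concavity and the implicit function theorem then give
$$
\sum_i\rho'(b_i)x_i(\hat h)=0,\qquad\sum_i\rho'(b_i)F_i(\hat h)'\hat\lambda=0.
$$

In the first equation, use $\rho'(b)=1-b+O(b^2)$. The remainder has norm at most $C\|\widetilde\Sigma\|^{1/2}(\sum_i b_i^4)^{1/2}$. By (18) and (19),
$$
z=\Gamma\hat h+\mathcal E+O_p(\zeta).\tag{20}
$$

In the second equation, replace successively $F_i(\hat h)$ by $F_i(0)$, $\rho'(b_i)$ by $1$, and $\sum_i F_i(0)$ by $\Gamma$. Since $\sum_i b_i^2=O_p(r)$, (17) shows that each replacement costs $O_p(\sqrt r\chi)(1+H)$. Thus
$$
\Gamma'(s+z)=\mathcal E.\tag{21}
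$$

By Lemma 5(f), $|\Gamma's|=O_p(\sqrt p)$. Equations (20), (21) and the first bound on $\zeta$ give $H\le O_p(\sqrt p)+o_p(1)H$. So $H=O_p(\sqrt p)$. Now $\mathcal E=o_p(1)$, and the second bound on $\zeta$ gives $\zeta=o_p(1)$. We conclude that, in Euclidean norm,
$$
\hat h=-(\Gamma'\Gamma)^{-1}\Gamma's+o_p(1),\qquad\hat\lambda=(I_r-\Pi)s+o_p(1),\tag{22}
$$
where $\Pi$ is the orthogonal projection onto the range of $\Gamma$.

### Asymptotic normality

By (4), $|n^{-1}\sum_t g_tg_t'-\Omega_0|=O_p(r/\sqrt n)=o_p(1)$. So (C2) implies $\|\Omega_0\|\le C$. With (13), this gives $\|\Omega_k\|\le C\min(1,r|k|^{-\eta})$.

The operator-norm bound in (14) is therefore $O(r^{2/\eta}/M)=o(1)$ in the first case of the theorem, and zero in the independent case. Consequently
$$
\|\Gamma'\Gamma-cG'V_n^{-1}G\|\to0.
$$
By (22), the statistic in the theorem equals $f's+o_p(1)$ for a deterministic vector $f$ with $|f|^2\to1/c$.

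Use the intervals of Section 5, so that $f's=\sum_{k\le T}f'u_k+o_p(1)$. For fixed $T$, these summands are asymptotically independent, because $\alpha_*(m+1)\to0$. Their variances tend to $1/T$, by the argument for (12) in operator norm. By (8) and the bound on far parts, their fourth cumulants are $O(\mu_6^{1/2})+o(r^{-2})=o(1)$.

For fixed $t$, the characteristic function of the sum is thus
$$
\{1-t^2/(2T)+O(T^{-3/2})\}^T+o(1).
$$
Letting $T\to\infty$ gives $f's\Rightarrow N(0,1)$.

### Over-identification

By (19), $\sum_i|b_i|^3\le(\sum_i b_i^2\sum_i b_i^4)^{1/2}=o_p(\sqrt r)$. By (18) and (20), both $\sum_i x_i(\hat h)$ and $\widetilde\Sigma\hat\lambda$ equal $\hat\lambda+o_p(1)$. Taylor's formula and (22) now give
$$
c\,w(\hat\theta)=2\sum_i\rho(b_i)=|\hat\lambda|^2+o_p(\sqrt r)=|s|^2-|\Pi s|^2+o_p(\sqrt r).
$$
Under the additional hypotheses, $|\Pi s|^2=O_p(p)=o_p(\sqrt r)$ and (Y3) holds. The result follows from (7). ∎

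## References

1. J. Chang, S. X. Chen, X. Chen. High dimensional generalized empirical likelihood for moment restrictions with dependent data. *J. Econometrics* 185 (2015). arXiv:1308.5732.
2. Y. Kitamura. Empirical likelihood methods with weakly dependent processes. *Ann. Statist.* 25 (1997).
3. N. L. Hjort, I. W. McKeague, I. Van Keilegom. Extending the scope of empirical likelihood. *Ann. Statist.* 37 (2009).
4. H. Peng, A. Schick. Empirical likelihood approach to goodness of fit testing. *Bernoulli* 19 (2013).
5. S. X. Chen, L. Peng, Y.-L. Qin. Effects of data dimension on empirical likelihood. *Biometrika* 96 (2009).
6. S. Portnoy. Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. *Ann. Statist.* 16 (1988).
7. Y. He, B. Meng, Z. Zeng, G. Xu. On the phase transition of Wilks' phenomenon. *Biometrika* 108 (2021).
8. H. Chardon, R. Pathak, N. Zhivotovskiy. Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507 (2026).
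9. S. N. Lahiri, S. Mukhopadhyay. A penalized empirical likelihood method in high dimensions. *Ann. Statist.* 40 (2012).
10. B. Chen, G. Pan, Q. Yang, W. Zhou. Large dimensional empirical likelihood. *Statist. Sinica* 25 (2015).
11. J. Chang, Q. Hu, Z. Shi, J. Zhang. Empirical likelihood approach for high-dimensional moment restrictions with dependent data. arXiv:2502.18970 (2025).
12. H. Dehling, W. Philipp. Almost sure invariance principles for weakly dependent vector-valued random variables. *Ann. Probab.* 10 (1982).
13. P. Doukhan, S. Louhichi. A new weak dependence condition and applications to moment inequalities. *Stochastic Process. Appl.* 84 (1999).
14. R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
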